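\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cc}{\mathscr{C}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The sharp constant in Korevaar's inequality for $0<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30D15, 30C10, 30C80, 41A17, 41A44, 42A05}
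\allowdisplaybreaks

\begin{abstract}
We solve Korevaar's 1949 problem of finding the best constant $K$ in the inequality
$|f(x+iy)|^p\leq K\,\frac{\sinh p\pi y}{p\pi y}\,\|f\|_p^p$ on the Paley--Wiener space $PW^p$, for every $0<p<2$. We show that the best constant at height $y$ is strictly decreasing in $|y|$, so that $K$ is the point evaluation constant of the real line. For $p=1$ this is the H\"ormander--Bernhardsson constant. This settles the open range of a conjecture of Brevig, Chirre, Ortega-Cerd\`a, and Seip. We also prove the corresponding sharp inequality for polynomials of every degree.
\end{abstract}

\maketitle

\section{Introduction}

For $0<p<\infty$, let $PW^p$ be the space of entire functions of exponential type at most $\pi$ whose restriction to $\R$ lies in $L^p(\R)$. Our subject is point evaluation on this space at an arbitrary point of the complex plane. Given $y\in\R$, let $\K_p(y)$ be the smallest constant such that
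\begin{equation}\label{def:Ky}
|f(x+iy)|^p\leq \K_p(y)\,\frac{\sinh p\pi y}{p\pi y}\,\|f\|_p^p
\end{equation}
for all $f\in PW^p$ and $x\in\R$. This is an even function of $y$. We put
$$
\Cc_p:=\K_p(0)\qquad\text{and}\qquad \K_p:=\sup_{y\in\R}\K_p(y).
$$
The reproducing kernel of $PW^2$ gives $\K_2(y)\equiv1$. Inequality \eqref{def:Ky} goes back to Korevaar \cite{Kor}, who proved among other bounds that $\K_p\leq1$ for $1\leq p\leq 2$. \emph{Korevaar's problem} is to determine $\K_p$.

Evaluation at real points is by now well understood. H\"ormander and Bernhardsson \cite{HB} showed that $0.5409288219\leq\Cc_1\leq 0.5409288220$. Their extremal function was characterized by Bondarenko, Ortega-Cerd\`a, Radchenko, and Seip \cite{BORS}, and its analogue on $\R^d$ was described by Gorbachev \cite{Gor1,Gor2} and by Gon\c{c}alves, Radchenko, and Ramos \cite{GRR}. For general $p$, the constant $\Cc_p$ was studied by Levin and Lubinsky \cite{LL} and by Brevig, Chirre, Ortega-Cerd\`a, and Seip \cite{BCOS}. Most recently, Ortega-Cerd\`a, Radchenko, and Seip \cite{ORS} proved that for every $p>0$ there is exactly one extremizer $\varphi_p$ at the origin with $\varphi_p(0)=1$. They described it by a conformal map onto an explicit domain, and deduced that $\Cc_p/p$ is strictly decreasing.

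Much less is known off the real line. It was shown in \cite[(9.2)]{BCOS} that
\begin{equation}\label{id:infty}
\lim_{y\to\infty}\K_p(y)=\frac p2,
\end{equation}
and \cite[Conjecture 9.3]{BCOS} predicts that the supremum is always found at $y=0$ or at $y=\infty$:
\begin{equation}\label{conj}
\K_p=\begin{cases}\Cc_p & \text{if } 0<p\leq 2,\\ p/2 & \text{if } 2\leq p<\infty.\end{cases}
\end{equation}
In the introduction of \cite{ORS}, this is singled out as one of the few problems from \cite{BCOS} that call for other methods. The authors report there that they have verified it for $p>2$ and for some further values of $p$. We prove it in the whole range $0<p<2$, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $0<p<2$. Then $y\mapsto\K_p(y)$ is strictly decreasing on $[0,\infty)$. In particular $\K_p=\Cc_p$, that is,
\begin{equation}\label{ineq:main}
|f(x+iy)|^p\leq \Cc_p\,\frac{\sinh p\pi y}{p\pi y}\int_\R|f(t)|^p\dd t
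\end{equation}
for all $f\in PW^p$ and $x+iy\in\cp$. For $f\not\equiv0$, equality holds if and only if $y=0$ and $f$ is a constant multiple of $\varphi_p(\cdot-x)$.
\end{theorem}

Thus the H\"ormander--Bernhardsson function is extremal for the growth of $PW^1$ functions in the entire plane. By \eqref{id:infty}, we also have $p/2<\K_p(y)<\Cc_p$ whenever $y\neq0$ and $p<2$. Since $\Cc_p/p$ decreases and $\lim_{p\to0}2\Cc_p/p<1.15$ by \cite{BCOS}, these two bounds never differ by more than $15\%$.

Theorem \ref{thm:main} is the limit of an exact statement about polynomials. Let $\Pn$ be the space of polynomials of degree at most $n$. For polynomials, $\|\cdot\|_p$ refers to the normalized Lebesgue measure $m$ on the unit circle $\T$. For $r\geq0$ set
\begin{equation}\label{def:Kn}
C_{n,p}(r):=\max_{P\in\Pn\setminus\{0\}}\frac{|P(r)|^p}{\|P\|_p^p}
\qquad\text{and}\qquad
\K_{n,p}(r):=\frac{1-r^2}{1-r^{np+2}}\,C_{n,p}(r),
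\end{equation}
with the value at $r=1$ defined by continuity. Note that $C_{n,p}(1)$ is the best constant in the Nikolskii inequality $\|P\|_\infty^p\leq C\|P\|_p^p$.

\begin{theorem}\label{thm:poly}
Let $0<p<2$ and $n\geq1$. Then $r\mapsto\K_{n,p}(r)$ is strictly increasing on $[0,1]$. Consequently, for all $P\in\Pn$ and $z\in\cp$ we have the sharp inequality
\begin{equation}\label{ineq:poly}
|P(z)|^p\leq \frac{C_{n,p}(1)}{np/2+1}\cdot\frac{|z|^{np+2}-1}{|z|^2-1}\,\|P\|_p^p .
\end{equation}
\end{theorem}

The works \cite{HB,BORS,GRR,ORS} all depend on the fact that the extremizer has only real zeros, and this fails for evaluation off the real line. Our proof begins like that of \cite{ORS}: the first variation, used as in \cite{HB,BCOS}, leads to a first-order differential equation for a Herglotz transform of the extremizer. In \cite{ORS} this equation is integrated by an explicit conformal map. We have no such map, and we make no attempt to identify the extremizer. Instead, we combine the equation with subharmonicity to show that a rational function built from the zeros omits a certain disc. Hadamard's three circles theorem, applied at the zero farthest from $\T$, then gives the sign of $\K_{n,p}'(r)$. Neither convexity nor uniqueness is involved, so the range $p<1$ needs no separate treatment. The only result of \cite{ORS} that enters the proofs is the uniqueness of $\varphi_p$, which is used to state the case of equality.

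The same differential equation yields a short proof of the case $p>2$ of \eqref{conj}. That case is the one announced in \cite{ORS}, and we do not claim it as new. We give the argument in the appendix so that all of \eqref{conj} is proved in one place.

\section{Preliminaries}

In this section $0<p<\infty$ is arbitrary. We first pass from entire functions to polynomials, and then record what the first variation says about extremal polynomials.

\subsection{Reduction to polynomials}
We use two classical facts \cite[Chapter 6]{Boas}: every $f\in PW^p$ is bounded on $\R$, and a function of exponential type at most $\pi$ that is bounded on $\R$ satisfies $|f(z)|\leq e^{\pi|\im z|}\sup_\R|f|$. For $y=0$, the next lemma is due to Levin and Lubinsky \cite{LL}.

\begin{lemma}\label{lem:limit}
For every $y\geq0$ we have
$\displaystyle\K_p(y)=\frac p2\lim_{n\to\infty}\K_{n,p}(e^{-2\pi y/n})$.
\end{lemma}

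\begin{proof}
Write $r_n=e^{-2\pi y/n}$, and let $C(y)$ be the supremum of $|f(iy)|^p/\|f\|_p^p$ over $PW^p\setminus\{0\}$. Since
$$
\frac{e^{p\pi y}}{n}\cdot\frac{1-r_n^{np+2}}{1-r_n^2}\longrightarrow\frac p2\cdot\frac{\sinh p\pi y}{p\pi y},
$$
we must show that $c_n:=n^{-1}e^{p\pi y}C_{n,p}(r_n)$ tends to $C(y)$.

Let $P_n$ be extremal for $C_{n,p}(r_n)$ with $\|P_n\|_p^p=1/n$, and set $f_n(z)=e^{-i\pi z}P_n(e^{2\pi iz/n})$. Then $|f_n(iy)|^p=c_n$ and $\int_{-n/2}^{n/2}|f_n|^p=1$. With $k=\lceil p/2\rceil$, the Cauchy--Schwarz inequality for the coefficients of $P_n^k$ gives
$$
\|P_n\|_\infty^{2k}\leq(nk+1)\|P_n\|_{2k}^{2k}\leq(nk+1)\|P_n\|_\infty^{2k-p}\|P_n\|_p^p .
$$
Hence $|f_n(z)|\leq(k+1)^{1/p}e^{\pi|\im z|}$, and the $f_n$ form a normal family. By Fatou's lemma, each limit function belongs to the unit ball of $PW^p$. Therefore $\limsup c_n\leq C(y)$.

Conversely, take $f\in PW^p\setminus\{0\}$ and $0<\ep<1$. Let $\chi$ be the Fourier transform of a smooth probability density supported in $[-1,1]$, so that $\chi(0)=1$ and $|\chi|\leq1$ on $\R$. The function
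$$
g(z)=e^{i\pi z}f((1-\ep)z)\chi(\ep z)
$$
has spectrum in $[0,2\pi]$, decays faster than any power in horizontal strips, and satisfies $\|g\|_p^p\leq(1-\ep)^{-1}\|f\|_p^p$. By Poisson summation,
$$
\sum_{j\in\Z}g(z+jn)=Q_n(e^{2\pi iz/n})\qquad\text{for some }Q_n\in\Pn .
$$
On $[-n/2,n/2]\cup\{iy\}$ the terms with $j\neq0$ add up to $O(n^{-\ell})$ for every $\ell$. Thus $Q_n(r_n)\to g(iy)$ and $n\|Q_n\|_p^p\to\|g\|_p^p$, so that
$$
\liminf_{n\to\infty}c_n\geq(1-\ep)\frac{|f((1-\ep)iy)\chi(\ep iy)|^p}{\|f\|_p^p}.
$$
It remains to let $\ep\to0$ and take the supremum over $f$.
\end{proof}

\subsection{Basic properties of extremal polynomials}
The maximum in \eqref{def:Kn} is attained by compactness. We write $\D$ for the open unit disc.

\begin{lemma}\label{lem:firstvar}
Let $0<r<1$, and let $P$ be extremal for $C_{n,p}(r)$ with $\|P\|_p=1$. Then $P$ has no zeros in $\cD$, and
\begin{equation}\label{id:firstvar}
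\int_\T\frac{Q}{P}\,|P|^p\dd m=\frac{Q(r)}{P(r)}\qquad\text{for all }Q\in\Pn .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $P(z)=(z-\tau)R(z)$. If $|\tau|<1$, then $(1-\bar\tau z)R(z)$ has the same modulus as $P$ on $\T$ and a larger modulus at $r$, which is impossible. If $|\tau|=1$, consider $P_\ep(z)=(e^{-\ep}z-e^{\ep}\tau)R(z)$ for small $\ep>0$. With $t=2\sinh\ep$ we have
$$
|e^{-\ep}\zeta-e^{\ep}\tau|^2=|\zeta-\tau|^2+t^2\quad(\zeta\in\T),\qquad
|e^{-\ep}r-e^{\ep}\tau|^2=|r-\tau|^2+2\ep(1-r^2)+O(\ep^2).
$$
For $\zeta\neq\tau$, the $t$-derivative of $(|\zeta-\tau|^2+t^2)^{p/2}$ vanishes at $t=0$. For $0\leq t\leq1$ it is bounded by a constant times the integrable function $1+|\zeta-\tau|^{p-1}$. Dominated convergence gives $\|P_\ep\|_p^p=1+o(\ep)$, whereas $|P_\ep(r)|^p\geq|P(r)|^p+c\ep$ for some $c>0$. This again contradicts extremality.

Since $P$ does not vanish on $\T$, the quantity $\log|(P+\ep Q)(r)|^p-\log\|P+\ep Q\|_p^p$ is a smooth function of $\ep\in\cp$ near $0$. Its gradient vanishes at $0$, and this is \eqref{id:firstvar}.
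\end{proof}

\section{Interpolation and the Differential Equation}\label{sec:ode}

We keep $0<p<\infty$ arbitrary, and fix $n\geq1$, $0<r<1$, and an extremal polynomial $P$ with $\|P\|_p=1$ and $P(0)>0$. By Lemma \ref{lem:firstvar},
$$
P(z)=P(0)\prod_{j=1}^n(1-\bar a_jz),\qquad a_j\in\D,
$$
where exactly $n-\deg P$ of the $a_j$ are zero. We adjoin the point $r$ to this list and attach a weight to each point:
$$
a_0:=r,\qquad q_0:=1,\qquad q_1=\dots=q_n=q:=\frac p2,\qquad M:=\sum_{j=0}^nq_j=\frac{np}2+1.
$$
Define
$$
E(z):=\frac{(1-rz)P(z)^{q}}{\sqrt{1-r^2}},\qquad B(z):=\prod_{j=0}^n\frac{z-a_j}{1-\bar a_jz},
$$
and the two rational functions
\begin{equation}\label{def:Phi}
\Phi(z):=M-\frac{2zE'(z)}{E(z)}=\sum_{j=0}^nq_j\frac{1+\bar a_jz}{1-\bar a_jz},
\qquad
\Phi^*(z):=\sum_{j=0}^nq_j\frac{z+a_j}{z-a_j}.
\end{equation}
The function $E$ is zero-free and analytic on $\cD$, by which we always mean analytic in a neighborhood of $\cD$. On $\T$ we have $\Phi^*=\overline\Phi$ and $\re\Phi=\sum_jq_j\Pi_{a_j}$, where $\Pi_a(\zeta)=(1-|a|^2)/|\zeta-a|^2$ is the Poisson kernel. All poles of $\Phi^*$ are simple, and they are located at the nonzero $a_j$.

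\subsection{Interpolation}
Since $|E|^2$ is real analytic on $\T$, there is a unique function $N$, analytic on $\cD$, such that
$$
\re N=|E|^2\ \text{ on }\T\qquad\text{and}\qquad\im N(r)=0.
$$
The first variation turns into an interpolation property of $N$.

\begin{proposition}\label{prop:interp}
The function $(N-1)/B$ is analytic on $\cD$.
\end{proposition}

\begin{proof}
We have $N(r)=\int_\T\Pi_r|E|^2\dd m=\|P\|_p^p=1$. By the Herglotz formula and the identity $\zeta|1-r\zeta|^2=(1-r\zeta)(\zeta-r)$ on $\T$,
$$
N(z)-1=\int_\T\Big(\frac{\zeta+z}{\zeta-z}-\frac{\zeta+r}{\zeta-r}\Big)|E|^2\dd m=\frac{2(z-r)}{1-r^2}H(z),
\quad H(z):=\int_\T\frac{1-r\zeta}{\zeta-z}|P|^p\dd m.
$$
Suppose that $a$ occurs $\ell$ times among $a_1,\dots,a_n$, and let $0\leq k<\ell$. Then
$$
Q(z)=\frac{(z-r)z^k}{(1-\bar az)^{k+1}}P(z)
$$
belongs to $\Pn$ (also when $a=0$) and vanishes at $r$. Hence \eqref{id:firstvar} gives
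$$
\frac{\overline{H^{(k)}(a)}}{k!}=\int_\T\frac{(\zeta-r)\zeta^k}{(1-\bar a\zeta)^{k+1}}|P|^p\dd m=0 .
$$
So $H$ vanishes to order at least $\ell$ at $a$, as required.
\end{proof}

\subsection{The differential equation}
The following is the counterpart of \cite[(1.4)]{ORS} for an interior point.

\begin{proposition}\label{prop:ode}
The number $\lambda:=\Phi(r)$ is real and positive, and
\begin{equation}\label{id:ode}
2zN'+(N+1)\Phi-(N-1)\Phi^*=2\lambda .
\end{equation}
\end{proposition}

\begin{proof}
The left-hand side is analytic on $\cD$ by Proposition \ref{prop:interp}. Differentiating $\re N=|E|^2$ along $\T$ gives $-\im(\zeta N')=|E|^2\im\Phi$. On the other hand, on $\T$ we have
\begin{equation}\label{id:onT}
(N+1)\Phi-(N-1)\Phi^*=2iN\im\Phi+2\re\Phi,
\end{equation}
whose imaginary part is $2|E|^2\im\Phi$. Thus the left-hand side of \eqref{id:ode} is real on $\T$, and so it is a real constant. Its value at $z=r$ is
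$$
2\Phi(r)+2rN'(r)\Big(1-\sum_{j:\,a_j=r}q_j\Big).
$$
If $r$ is not among $a_1,\dots,a_n$, the last factor vanishes. If it is, then $N'(r)=0$ by Proposition \ref{prop:interp}. In both cases the constant is $2\Phi(r)$. Finally, $\re\Phi>0$ in $\D$.
\end{proof}

\subsection{Boundary formulas}
Since $\re N>0$, the functions
$$
A:=\frac{2E}{N+1},\qquad S:=\frac{N-1}{N+1},\qquad G:=\frac SB,\qquad\Gamma:=(\lambda-\Phi^*)S
$$
are all analytic on $\cD$. From $|N+1|^2-|N-1|^2=4\re N$ we get
\begin{equation}\label{id:unit}
|A|^2+|G|^2=|A|^2+|S|^2=1\qquad\text{on }\T.
\end{equation}
Let $\partial_\nu$ be the outward normal derivative on $\T$, so that $\partial_\nu|F|^2=2\re(\zeta F'\overline F)$ for analytic $F$. The position of $p$ relative to $2$ will enter through the sign of
\begin{equation}\label{def:delta}
\delta:=\partial_\nu\log|B|-\re\Phi=(1-q)\sum_{j=1}^n\Pi_{a_j}.
\end{equation}

\begin{proposition}\label{prop:normal}
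On $\T$ we have
\begin{align}
\partial_\nu|A|^2&=(1-|S|^2)(\re\Gamma-\lambda+M),\label{id:normalA}\\
\partial_\nu|G|^2&=(1+|S|^2)\re\Gamma-2(\lambda+\delta)|S|^2.\label{id:normalG}
\end{align}
\end{proposition}

\begin{proof}
Dividing \eqref{id:ode} by $N+1$ and using $2/(N+1)=1-S$, we find
$$
\frac{2zN'}{N+1}=\lambda(1-S)-\Phi+\Phi^*S=\lambda-\Phi-\Gamma .
$$
Together with \eqref{def:Phi}, this gives
$$
\frac{2zA'}{A}=M-\lambda+\Gamma\qquad\text{and}\qquad 2zS'=(1-S)(\lambda-\Phi-\Gamma).
$$
The first identity proves \eqref{id:normalA}. On $\T$ we have $\overline S(\lambda-\Phi)=\overline\Gamma$ and $\overline S\,\Gamma=|S|^2(\lambda-\overline\Phi)$, so the second identity yields
$$
\partial_\nu|S|^2=\re\big[(\overline S-|S|^2)(\lambda-\Phi-\Gamma)\big]=(1+|S|^2)\re\Gamma-2(\lambda-\re\Phi)|S|^2 .
$$
Subtracting $2|S|^2\partial_\nu\log|B|$ gives \eqref{id:normalG}.
\end{proof}

\subsection{Variation of the point}
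We now interpret the constant $\lambda$. Set
$$
s:=\frac{\lambda-M}{\lambda+M}\in(-1,1)\qquad\text{and}\qquad T(t):=(1-t^2)C_{n,p}(t).
$$
The function $C_{n,p}^{1/p}$ is a maximum of uniformly Lipschitz functions on $[0,1]$, and it is at least $1$. Hence $T$ and $\log\K_{n,p}$ are Lipschitz on $[0,1]$. In particular, they are differentiable almost everywhere and are the integrals of their derivatives.

\begin{proposition}\label{prop:derivative}
If $C_{n,p}$ is differentiable at $r$, then
\begin{equation}\label{id:derivative}
\frac{rT'(r)}{T(r)}=M-\lambda=-\frac{2Ms}{1-s}
\qquad\text{and}\qquad
\frac{r\K_{n,p}'(r)}{\K_{n,p}(r)}=\frac{2M(r^{2M}-s)}{(1-r^{2M})(1-s)} .
\end{equation}
\end{proposition}

\begin{proof}
The function $t\mapsto\log C_{n,p}(t)-p\log|P(t)|$ is nonnegative and vanishes at $t=r$, so its derivative vanishes there. Therefore
$$
\frac{rT'(r)}{T(r)}=-\frac{2r^2}{1-r^2}+p\re\frac{rP'(r)}{P(r)}=\re\frac{2rE'(r)}{E(r)}=M-\lambda .
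$$
The second formula follows from $\K_{n,p}(t)=T(t)/(1-t^{2M})$.
\end{proof}

\section{Monotonicity: Proof of Theorems \ref{thm:main} and \ref{thm:poly}}

Throughout this section $0<p<2$, so that $q<1$ and $\delta>0$ on $\T$. In view of \eqref{id:derivative}, our task is to show that $s<r^{2M}$. This is trivial unless $s>0$, that is, unless $\lambda>M$. Consider the rational function
$$
W:=\frac{\Phi^*+M}{\Phi^*-M}.
$$
The first step is a boundary maximum argument, of the kind behind Julia's lemma and the pointwise inequality of C\'ordoba and C\'ordoba \cite{CC}.

\begin{lemma}\label{lem:omit}
Suppose that $s>0$. Then the points $a_0,\dots,a_n$ are distinct and nonzero, $W$ is analytic on $\cD$, and
\begin{equation}\label{ineq:W}
\frac1{|W|^{2}}\geq s\,\Big(1+\frac{4M\delta}{|\Phi^*+M|^2}\Big)\qquad\text{on }\T .
\end{equation}
\end{lemma}

\begin{proof}
The function $|A|^2+|G|^2$ is subharmonic, and it equals $1$ on $\T$ by \eqref{id:unit}. It is therefore at most $1$ in $\D$, and its outward normal derivative is nonnegative at every point of $\T$. Adding \eqref{id:normalA} and \eqref{id:normalG}, we obtain
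\begin{equation}\label{ineq:key}
2\re\Gamma\geq(\lambda-M)+(\lambda+M+2\delta)|S|^2\qquad\text{on }\T .
\end{equation}
In particular $\re\Gamma>0$ on $\T$, hence on $\cD$, and so $\Gamma=(\lambda-\Phi^*)BG$ has no zeros in $\cD$. As $\Phi^*$ has only simple poles and is regular at the origin, the zeros of $B$ must be simple and nonzero. Moreover, $\Phi^*$ omits the value $\lambda$ in $\cD$, and $S$ has no zeros on $\T$.

The left-hand side of \eqref{ineq:key} is at most $2|\Phi^*-\lambda||S|$. Applying the AM--GM inequality to the right-hand side and cancelling $|S|$, we get
\begin{equation}\label{ineq:disc}
|\Phi^*-\lambda|^2\geq(\lambda-M)(\lambda+M+2\delta)\qquad\text{on }\T .
\end{equation}
The maximum principle for $1/(\Phi^*-\lambda)$ now shows that $|\Phi^*-\lambda|^2\geq\lambda^2-M^2>(\lambda-M)^2$ throughout $\cD$. Thus $\Phi^*$ omits the value $M$ there, and $W$ is analytic on $\cD$. Finally, by \eqref{ineq:disc},
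\begin{align*}
(\lambda+M)|\Phi^*-M|^2-(\lambda-M)|\Phi^*+M|^2&=2M\big(|\Phi^*-\lambda|^2-\lambda^2+M^2\big)\\
&\geq4M(\lambda-M)\delta
\end{align*}
on $\T$. Division by $(\lambda+M)|\Phi^*+M|^2$ gives \eqref{ineq:W}.
\end{proof}

The second step shows that \eqref{ineq:W} keeps all the points $a_j$, including $a_0=r$, away from the origin.

\begin{lemma}\label{lem:circles}
Suppose that $s>0$. Let $\rho=\min_{0\leq j\leq n}|a_j|$, and let $k$ be any index with $|a_k|=\rho$. Then
\begin{equation}\label{id:inner}
|W|\leq1\ \text{ on }\{|z|=\rho\},\qquad W(a_k)=1,\qquad a_kW'(a_k)=\frac{M}{q_k},
\end{equation}
and $s<\rho^{2M/q_k}$. In particular, $s<r^{2M}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:omit} we have $\rho>0$. If $|z|=\rho$ and $z$ is not one of the $a_j$, then
$$
\re\Phi^*(z)=\sum_{j=0}^nq_j\frac{\rho^2-|a_j|^2}{|z-a_j|^2}\leq0,
$$
which means that $|W(z)|\leq1$. Since the $a_j$ are distinct, $\Phi^*$ has residue $2q_ka_k$ at $a_k$. The remaining assertions of \eqref{id:inner} then follow from $W=1+2M/(\Phi^*-M)$.

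Let $\mu=\max_\T|W|$. By \eqref{ineq:W} we have $\mu<s^{-1/2}$. Hadamard's three circles theorem in the annulus $\rho\leq|z|\leq1$ gives
$$
\log|W(ta_k)|\leq\frac{\log\mu}{\log(1/\rho)}\,\log t\qquad\text{for }1\leq t\leq1/\rho .
$$
Both sides vanish at $t=1$. Comparing their derivatives there, we find $M/q_k\leq\log\mu/\log(1/\rho)$, and hence $s<\mu^{-2}\leq\rho^{2M/q_k}$. The last assertion follows because $\rho\leq r<1$ and $q_k\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
By Lemma \ref{lem:circles} and \eqref{id:derivative}, the Lipschitz function $\log\K_{n,p}$ has a positive derivative almost everywhere on $(0,1)$. So it is strictly increasing on $[0,1]$. The isometry $P(z)\mapsto z^nP(1/z)$ of $\Pn$ shows that $\K_{n,p}(1/r)=\K_{n,p}(r)$. Hence the maximum of $\K_{n,p}$ over $[0,\infty)$ is $\K_{n,p}(1)=C_{n,p}(1)/M$. By rotation invariance, this is \eqref{ineq:poly}.
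\end{proof}

Theorem \ref{thm:poly} and Lemma \ref{lem:limit} already show that $\K_p(y)$ is nonincreasing on $[0,\infty)$, which proves \eqref{ineq:main}. For strict monotonicity to survive the limit, we need a gain in Lemma \ref{lem:circles} that is uniform in the degree.

\begin{lemma}\label{lem:uniform}
Let $0<\alpha<\beta<1$. There exist $0<\ep<1$ and $n_0$, depending only on $p,\alpha,\beta$, such that $s\leq(1-\ep)r^{2M}$ whenever $n\geq n_0$ and $\alpha\leq r^{2M}\leq\beta$.
\end{lemma}

\begin{proof}
We may assume that $s>0$. Put $\kappa=1/q-1>0$. If $\rho<r$, then $k\geq1$ in Lemma \ref{lem:circles}, and so $s<r^{2M/q}\leq\beta^\kappa r^{2M}$. It remains to treat the case $\rho=r$, in which \eqref{id:inner} holds with $k=0$.

Write $r=e^{-h}$, so that $\log(1/\beta)\leq2Mh\leq\log(1/\alpha)$. Choose $L=L(\beta)>0$ with
$$
\frac{48}{L^2\log(1/\beta)}\leq\frac{1-\beta}2,
$$
and then $n_0$ so large that $n\geq n_0$ forces $h\leq1$ and $2Lh\leq\pi$. For $Lh\leq\theta\leq2Lh$ we have
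$$
\frac{4}{M}\Pi_r(e^{i\theta})=\frac4M\cdot\frac{\sinh h}{\cosh h-\cos\theta}\leq\frac{24h}{M\theta^2}\leq\frac{1-\beta}2 .
$$
On $\T$ we also have
$$
\delta=\kappa(\re\Phi^*-\Pi_r),\qquad\frac{4M\re\Phi^*}{|\Phi^*+M|^2}=1-\frac1{|W|^{2}},\qquad|\Phi^*+M|\geq M.
$$
Thus \eqref{ineq:W} implies $|W|^{-2}\geq s\big(1+\kappa(1-|W|^{-2})-4\kappa\Pi_r/M\big)$. Since $s<r^{2M}\leq\beta$, we conclude that
\begin{equation}\label{ineq:gain}
\frac1{s|W(e^{i\theta})|^2}\geq\frac{1+\kappa(1+\beta)/2}{1+\kappa\beta}=:e^{2\eta}>1\qquad\text{for }Lh\leq\theta\leq2Lh .
\end{equation}

Now consider, on the strip $0\leq\im w\leq1$, the subharmonic function
$$
U(w)=\log|W(e^{ihw})|-\frac{1-\im w}2\log\frac1s ,
$$
which is bounded above. It is nonpositive on both boundary lines by \eqref{ineq:W} and \eqref{id:inner}, and it is at most $-\eta$ on $[L,2L]$ by \eqref{ineq:gain}. Hence $U\leq-\eta\,\omega$, where $\omega$ is the harmonic measure of $[L,2L]$ in the strip. As $t\to0^+$, Hopf's lemma gives $\omega(i-it)=ct+o(t)$ with $c=c(L)>0$, while \eqref{id:inner} gives
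$$
U(i-it)=\log|W(re^{ht})|-\frac t2\log\frac1s=t\Big(Mh-\frac12\log\frac1s\Big)+o(t).
$$
Therefore $2Mh+\log s\leq-2c\eta$, that is, $s\leq e^{-2c\eta}r^{2M}$. We take $1-\ep=\max(\beta^\kappa,e^{-2c\eta})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<y_1<y_2$ and $r_j=e^{-2\pi y_j/n}$. Then $r_j^{2M}\to e^{-2p\pi y_j}$ as $n\to\infty$. So for all large $n$, Lemma \ref{lem:uniform} applies on the whole interval $[r_2,r_1]$ with the same $\ep$. The denominator in the second formula of \eqref{id:derivative} is at most $2$, whence
$$
\frac{\K_{n,p}'(r)}{\K_{n,p}(r)}\geq\ep Mr^{2M-1}\qquad\text{for almost every }r\in[r_2,r_1].
$$
We integrate over $[r_2,r_1]$ and let $n\to\infty$. By Lemma \ref{lem:limit},
$$
\log\frac{\K_p(y_1)}{\K_p(y_2)}\geq\frac\ep2\big(e^{-2p\pi y_1}-e^{-2p\pi y_2}\big)>0 .
$$
As we already know that $\K_p(y)$ is nonincreasing on $[0,\infty)$, it is strictly decreasing there. Consequently, equality in \eqref{ineq:main} for $f\not\equiv0$ holds exactly when $y=0$ and $f(\cdot+x)$ is extremal for $\Cc_p$. By \cite[Theorem 1.1]{ORS}, the latter means that $f(\cdot+x)$ is a multiple of $\varphi_p$.
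\end{proof}

\begin{remark}
Let $0<p<2$, and let $F$ be entire on $\cp^d$ and of exponential type at most $\pi$ in each variable. Applying \eqref{ineq:main} in one variable at a time gives
$$
|F(x+iy)|^p\leq\Cc_p^{\,d}\,\prod_{j=1}^d\frac{\sinh p\pi y_j}{p\pi y_j}\int_{\R^d}|F(t)|^p\dd t .
$$
The function $\varphi_p(z_1)\cdots\varphi_p(z_d)$ shows that the constant is sharp for every $d$.
\end{remark}

\section{Appendix: the range \texorpdfstring{$p>2$}{p>2}}

Here we derive from Section \ref{sec:ode} the half of \eqref{conj} that was announced in \cite{ORS}. For $r=1$, the polynomial inequality below was conjectured by Instanes \cite{Ins} and proved by Brevig, G\'omez-Serrano, Ortega-Cerd\`a, and Seip \cite[Corollary 4.1]{BGOS}.

\begin{proposition}
If $p>2$, then $\K_{n,p}(r)\leq1$ for all $n\geq1$ and $0\leq r\leq1$, and $\K_p=p/2$.
\end{proposition}

\begin{proof}
Let $0<r<1$. Now $\delta<0$ on $\T$. Since $N(r)=1$, we have $T(r)=|E(r)|^2=|A(r)|^2\leq1$. We claim that
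\begin{equation}\label{ineq:T}
T(r)\leq1-s .
\end{equation}
We may assume that $\lambda>M$. The subharmonic function $|E|^2-\re N$ vanishes on $\T$, so its outward normal derivative is nonnegative. By \eqref{def:Phi}, \eqref{id:ode}, and \eqref{id:onT}, this says that
$$
(M-\re\Phi)\re N\geq\re(\zeta N')=\lambda-\re\Phi+\im\Phi\,\im N\qquad\text{on }\T,
$$
or equivalently, that $\re[(M-\Phi^*)(N-1)]\geq\lambda-M>0$ on $\T$. The function in brackets is the product of $(M-\Phi^*)(N+1)B$ and $G$, both of which are analytic on $\cD$. Hence $G$ has no zeros in $\cD$.

Choose a point of $\T$ at which $|G|=|S|$ is smallest. At this point $|G|$ attains its minimum over $\cD$ and, by \eqref{id:unit}, $|A|$ attains its maximum over $\cD$. So $\partial_\nu|G|^2\leq0\leq\partial_\nu|A|^2$ there. Since $|S|<1$ and $\delta<0$, Proposition \ref{prop:normal} gives
$$
(1+|S|^2)(\lambda-M)\leq(1+|S|^2)\re\Gamma\leq2\lambda|S|^2,
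$$
that is, $|S|^2\geq s$ at this point. Therefore $\max_{\cD}|A|^2\leq1-s$, which proves \eqref{ineq:T}.

By \eqref{id:derivative}, for almost every $r$ we have
$$
rT'(r)=-2Ms\,\frac{T(r)}{1-s}\geq-2M(1-T(r)).
$$
Indeed, this follows from $T\leq1$ when $s\leq0$, and from \eqref{ineq:T} when $s>0$. Thus $r^{-2M}(1-T(r))$ is nonincreasing on $(0,1]$, and it equals $1$ at $r=1$. We conclude that $T(r)\leq1-r^{2M}$, and so $\K_{n,p}\leq1$ on $[0,1]$ by continuity. Lemma \ref{lem:limit} gives $\K_p(y)\leq p/2$ for every $y$, and \eqref{id:infty} shows that $\K_p=p/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Boas} R. P. Boas, Jr., \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{BORS} A. Bondarenko, J. Ortega-Cerd\`a, D. Radchenko, and K. Seip, \emph{The H\"ormander--Bernhardsson extremal function}, arXiv:2504.05205.

\bibitem{BCOS} O. F. Brevig, A. Chirre, J. Ortega-Cerd\`a, and K. Seip, \emph{Point evaluation in Paley--Wiener spaces}, J. Anal. Math. \textbf{153} (2024), 595--670; arXiv:2210.13922.

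\bibitem{BGOS} O. F. Brevig, J. G\'omez-Serrano, J. Ortega-Cerd\`a, and K. Seip, \emph{Contractivity of Rudin's diagonal restriction operator for $H^p$ of the polydisc}, arXiv:2610.16227.

\bibitem{CC} A. C\'ordoba and D. C\'ordoba, \emph{A pointwise estimate for fractionary derivatives with applications to partial differential equations}, Proc. Natl. Acad. Sci. USA \textbf{100} (2003), 15316--15317.

\bibitem{GRR} F. Gon\c{c}alves, D. Radchenko, and A. P. Ramos, \emph{The H\"ormander--Bernhardsson function in higher dimensions}, arXiv:2608.22198.

\bibitem{Gor1} D. V. Gorbachev, \emph{The Nikolskii constant in odd dimensions}, arXiv:2608.15674.

\bibitem{Gor2} D. V. Gorbachev, \emph{The Nikolskii constant in arbitrary dimension}, arXiv:2608.22578.

\bibitem{HB} L. H\"ormander and B. Bernhardsson, \emph{An extension of Bohr's inequality}, in: Boundary Value Problems for Partial Differential Equations and Applications, RMA Res. Notes Appl. Math. \textbf{29}, Masson, Paris, 1993, 179--194.

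\bibitem{Ins} S. M. Instanes, \emph{Point evaluation for polynomials on the circle}, arXiv:2509.22035.

\bibitem{Kor} J. Korevaar, \emph{An inequality for entire functions of exponential type}, Nieuw Arch. Wiskunde (2) \textbf{23} (1949), 55--62.

\bibitem{LL} E. Levin and D. Lubinsky, \emph{$L_p$ Christoffel functions, $L_p$ universality, and Paley--Wiener spaces}, J. Anal. Math. \textbf{125} (2015), 243--283.

\bibitem{ORS} J. Ortega-Cerd\`a, D. Radchenko, and K. Seip, \emph{Paley--Wiener extremals via conformal maps}, arXiv:2612.21879.

\end{thebibliography}

\end{document}
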